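\documentclass[a4paper,11pt]{llncs}
\usepackage{fullpage}

\newcommand{\Oh}[1]{\ensuremath{\mathcal{O}\!\left( {#1} \right)}}
\newcommand{\ST}{\ensuremath{\mathit{ST}}}
\newcommand{\parent}{\ensuremath{\mathit{parent}}}
\newcommand{\slink}{\ensuremath{\mathit{link}}}
\newcommand{\tip}{\ensuremath{\mathit{tip}}}
\newcommand{\hpath}{\ensuremath{\mathit{path}}}
\newcommand{\hup}{\ensuremath{\mathit{up}}}
\newcommand{\act}{\ensuremath{\mathit{active}}}
\newcommand{\home}{\ensuremath{\mathit{home}}}
\newcommand{\Open}{\ensuremath{\mathit{Open}}}

\begin{document}

\title{A Simpler Algorithm for Building Position Heaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give an elementary proof of Gagie, Hon and Ku's theorem that a suffix tree can be turned into a position heap in linear time, however large the alphabet.  Earlier proofs rely on constant-time data structures for dynamic marked ancestors and for level ancestors.  We use neither.  To insert a suffix, we guess which heavy path of the suffix tree will receive it and, if the guess is wrong, we climb from the suffix's leaf.  A short counting argument shows that we inspect at most $11n + 1$ paths for a string of length $n$.
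\end{abstract}

\section{Introduction} \label{sec:intro}

A position heap is a text index with one node for each position of the text.  Ehrenfeucht, McConnell, Osheim and Woo~\cite{EMOW11} introduced it and built it from right to left, and Kucherov~\cite{Kuc13} reversed the order of the suffixes and built it online using suffix links.  Both algorithms look up edges by their labels, so their linear time bounds assume a constant alphabet, and Kucherov asked whether this assumption can be removed.  Gagie, Hon and Ku~\cite[Theorem~2 and Corollary~1]{GHK13} showed that it can, by growing the heap inside the suffix tree as Bannai, Inenaga and Takeda~\cite{BIT12} had grown the LZ78 trie.  Nakashima, I, Inenaga, Bannai and Takeda~\cite{NIIBT15} found the same method independently and applied it to sets of strings.  Both proofs are reductions to two data structures.  One finds lowest marked ancestors in amortized constant time while vertices are being marked and edges subdivided~\cite{Wes92,AFILS95}, and the other finds level ancestors in constant time after linear preprocessing~\cite{BV94,BF04}.  Most of the work in a complete proof lies in those structures.

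In this paper we prove Gagie et al.'s theorem without them.  Our algorithm only follows pointers and adds and compares integers, and its analysis assumes no outside result.  In Section~\ref{sec:heaps} we define position heaps and reprove the one fact we need about their suffix links, which comes from~\cite{EMOW11,Kuc13}.  In Section~\ref{sec:overlay} we overlay the heap on the suffix tree, following~\cite{BIT12,GHK13}.  We record how far the heap has advanced along each edge instead of subdividing the edge, as Fischer, I and K\"oppl~\cite{FIK15} did for LZ78.  In Section~\ref{sec:guess} we give the algorithm and in Section~\ref{sec:count} we show that it takes linear time.  The heavy paths used there are due to Sleator and Tarjan~\cite{ST83}, counting them by size goes back to Harel and Tarjan~\cite{HT84}, and K\"oppl~\cite{Kop21} has applied them to LZ78 parsing.  What we believe is new is the idea of guessing a heavy path with a suffix link, together with the proof that the wrong guesses cost only linear time in total.  We do not consider Gagie et al.'s separate results on dynamic and compressed heaps.

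\section{Position Heaps} \label{sec:heaps}

Let $S[1..n]$ be a string whose last character, \$, occurs nowhere else in it.  Its position heap is a trie built in $n$ rounds.  We call a string \emph{present} if it is the path label of a node created so far.  At first there is only the root, node 0, whose path label $X_0$ is empty.  In round $i$ we create node $i$, whose path label $X_i$ is the shortest prefix of $S[i..n]$ that is not yet present.  There is such a prefix because $S[i..n]$ is not a prefix of any other suffix.  Notice that every prefix of a present string is present, and that node numbers increase as we descend.  In the finished heap, each node $i \geq 1$ also stores a \emph{maximal-reach pointer} to the node whose path label is the longest present prefix of $S[i..n]$.  This is the structure built in~\cite{GHK13}, from which we also borrow our running example.  If $S = \mathrm{abaababbabbab\$}$, then $X_1, \ldots, X_{14}$ are
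\[\mathrm{a,\ b,\ aa,\ ab,\ ba,\ abb,\ bb,\ bab,\ abba,\ bba,\ bab\$,\ ab\$,\ b\$,\ \$}\,.\]

We write $d_i = |X_i|$ for the depth of node $i$, and $X^-$ for the string $X$ without its first character (or the empty string if $X$ is empty).  We count every node as its own ancestor.

We claim that $X_{i-1}^-$ is a prefix of $X_i$, and argue by induction on $i$.  Both strings are prefixes of $S[i..n]$, and $X_i$ is not present before round $i$, so it is enough to show that every proper prefix of $X_{i-1}^-$ is present before round $i$.  Such a prefix equals $X_j^-$ for some proper ancestor $j < i - 1$ of node $i - 1$.  By induction it is a prefix of $X_{j+1}$, so it is present after round $j + 1 \leq i - 1$.  This proves the following lemma.

\begin{lemma} \label{lem:link}
For $1 \leq i \leq n$, some ancestor of node $i$ has the path label $X_{i-1}^-$.
\end{lemma}

That ancestor is the \emph{suffix link} of node $i - 1$, written $\slink(i-1)$.  Let $\delta_i = d_i - d_{i-1} + 2$.  By Lemma~\ref{lem:link}, $\delta_i$ is positive and we can find $\slink(i-1)$ by walking up fewer than $\delta_i$ edges from node $i$.  Since $d_0 = 0$ and $d_n = 1$,
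\begin{equation} \label{eq:delta}
\delta_1 + \cdots + \delta_n = 2n + 1\,.
\end{equation}

\section{Growing the Heap in a Suffix Tree} \label{sec:overlay}

Suppose we are given the suffix tree $\ST$ of $S$, which has at most $2n$ nodes.  To tell them from the nodes of the heap, we call them \emph{vertices}.  We write $L(v)$ for the path label of vertex $v$, and call the leaf with path label $S[i..n]$ leaf $i$.  With one traversal we find the leaves, each length $|L(v)|$, and the interval of left-to-right ranks of the leaves below each $v$.  Two comparisons then tell us whether $v$ is an ancestor of leaf $i$.

We call a non-root vertex $v$ \emph{active} if its parent's path label is present, and either $L(v)$ is not present or $v$ is a leaf.  Since prefixes of present strings are present, every leaf has exactly one active ancestor.  Each active vertex $v$ stores the node $\tip(v)$ whose path label is the longest present prefix of $L(v)$.  This is also the longest present prefix of each suffix whose leaf is below $v$.  At first the active vertices are the root's children, and their tips are all 0.

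Let $v$ be the active ancestor of leaf $i$ at the start of round $i$.  Then $L(v)$ is not present, even if $v$ is leaf $i$ itself.  Therefore node $i$ is a child of $\tip(v)$, and $v$ is the highest vertex whose path label begins with $X_i$.  We say that node $i$ \emph{sits at} $v$, and that node 0 sits at the root.  After creating node $i$ we set $\tip(v)$ to $i$.  If $d_i = |L(v)|$ and $v$ is not a leaf, then $v$ stops being active and its children become active, all with tip $i$.  Nothing else changes, because no path label outside $v$'s subtree begins with $X_i$.

For example, if $S = \mathrm{abaababbabbab\$}$, then after round 8 the active vertices are leaves 2, 3, 11, 12, 13 and 14 and the vertices with path labels aba, abbab, babbab and bbab.  The active ancestor of leaf 9 is abbab, whose tip is node 6, with $X_6 = \mathrm{abb}$.  In round 9 we make node 9 a child of node 6 and the new tip of abbab, which stays active.

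Each vertex becomes active at most once, so all these updates take $\Oh{n}$ time.  After round $n$, three more linear passes finish the heap:
\begin{itemize}
\item we label the edge above each node $i \geq 1$ with $S[i + d_i - 1]$;
\item for each active vertex $v$ and each leaf $i$ below it, we set node $i$'s maximal-reach pointer to $\tip(v)$;
\item if we want siblings ordered as in $\ST$, then we visit the vertices in pre-order and append each node sitting at the current vertex to its parent's list of children.
\end{itemize}
It remains only to find the active ancestor of leaf $i$ in round $i$.

\section{Guessing and Climbing} \label{sec:guess}

We join each internal vertex of $\ST$ to one of its children with the most leaves below it.  This partitions the vertices, in linear time, into \emph{heavy paths}, each of which descends to a leaf.  Each vertex $v$ stores its heavy path $\hpath(v)$.  Each heavy path $P$ other than the root's stores the heavy path $\hup(P)$ containing the parent of $P$'s top vertex.  When we create a node $x$, we store the heavy path $\home(x)$ containing the vertex at which $x$ sits.

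A heavy path $P$ contains at most one active vertex, because all its vertices are ancestors of one leaf.  We keep that vertex in $\act(P)$, which is null if there is none.  To \emph{probe} $P$ in round $i$ is to test whether $\act(P)$ is a non-null ancestor of leaf $i$.  This takes constant time, and it succeeds exactly when $P$ contains the vertex we are looking for.

We can always find that vertex by \emph{climbing}: we probe the heavy path containing leaf $i$ and follow $\hup$ pointers until a probe succeeds.  Before climbing, however, we make one \emph{guess}.  Taking $\parent(0) = \slink(0) = 0$, we probe the home of the node
\[g_i = \slink(\parent(i-1))\,.\]
This link is available, because we compute $\slink(j)$ in round $j + 1$ and $\parent(i-1)$ is either 0 or at most $i - 2$.  The path label of $g_i$ is a prefix of $X_{i-1}^-$ of length at least $d_{i-1} - 2$, so Lemma~\ref{lem:link} shows that
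\begin{equation} \label{eq:guess}
\mbox{$g_i$ is an ancestor of node $i$, at most $\delta_i$ edges above it.}
\end{equation}

Figure~\ref{alg:build} shows the $n$ rounds in full.  Whether or not the guess succeeds, line~7 obtains the active ancestor of leaf $i$, and lines~8 and~9 make the updates from Section~\ref{sec:overlay}.  In particular, when a vertex stops being active, its child on the same heavy path overwrites it in $\act$.  Lines~10 to~12 compute the suffix link by Lemma~\ref{lem:link}.  The algorithm is therefore correct.

\begin{figure}[t]
\begin{center}
\begin{tabular}{r@{\hspace{2ex}}l}
   & $\Open(v, i)$: for each child $w$ of $v$, set $\tip(w) := i$ and $\act(\hpath(w)) := w$\\[1.5ex]
 1 & $\parent(0) := \slink(0) := d_0 := 0$; \ $\home(0) := \hpath(\mathrm{root})$; \ $\Open(\mathrm{root}, 0)$\\
 2 & for $i := 1..n$\\
 3 & \hspace{3ex} $P := \home(\slink(\parent(i-1)))$\\
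 4 & \hspace{3ex} if probing $P$ fails\\
 5 & \hspace{6ex} $P := \hpath(\mbox{leaf } i)$\\
 6 & \hspace{6ex} while probing $P$ fails, $P := \hup(P)$\\
 7 & \hspace{3ex} $v := \act(P)$; \ $\home(i) := P$\\
 8 & \hspace{3ex} $\parent(i) := \tip(v)$; \ $d_i := d_{\parent(i)} + 1$; \ $\tip(v) := i$\\
 9 & \hspace{3ex} if $d_i = |L(v)|$ then $\Open(v, i)$\\
10 & \hspace{3ex} $x := i$\\
11 & \hspace{3ex} while $x \neq 0$ and $d_x \geq d_{i-1}$, $x := \parent(x)$\\
12 & \hspace{3ex} $\slink(i-1) := x$
\end{tabular}
\caption{Building the heap.  All the $\act$ pointers are initially null.}
\label{alg:build}
\end{center}
\end{figure}

For example, suppose $S = \mathrm{abaababbabbab\$}$ and we break ties in favour of the child above the leaf with the smallest number.  The heavy paths with more than one vertex are then
\[\begin{array}{l@{\hspace{6ex}}l}
(\mbox{root, b, ba, bab, babbab, leaf 5})\,, & (\mbox{abbab, leaf 6})\,,\\
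(\mbox{a, ab, aba, leaf 1})\,, & (\mbox{bbab, leaf 7})\,.
\end{array}\]
In round 8 we have $g_8 = \slink(2) = 0$.  The active vertex on the root's path is bab, which is an ancestor of leaf 8, so the guess succeeds.  In round 9 we have $g_9 = \slink(5) = 1$.  The active vertex on $\home(1)$ is aba, so the guess fails.  We probe the path consisting of leaf 9 alone, climb once, and find abbab.

\section{Counting Probes} \label{sec:count}

Line~11 takes linear time in total by~(\ref{eq:delta}), so we need only bound the cost of the climbs.  We will charge each climb either to $\delta_i$ or to the heavy path where it ends.

Suppose the guess fails in round $i$.  Let $v$ be the vertex at which node $i$ sits, let $P = \hpath(v)$, and suppose node $i$ is the $s$th node created with home $P$.  The path labels of these $s$ nodes are all prefixes of the path label of $P$'s leaf, and node $i$ is the newest, so they are all ancestors of node $i$.  As we descend in the heap from the root to node $i$, the vertices at which the nodes sit move down the path in $\ST$ from the root to $v$, and once they enter $P$ they stay in it.  Hence our $s$ nodes are the \emph{lowest} $s$ ancestors of node $i$.  The ancestor $g_i$ is not among them, since the guess failed, so it is at least $s$ edges above node $i$.  Together with~(\ref{eq:guess}), this gives the following lemma.

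\begin{lemma} \label{lem:miss}
If the guess fails in round $i$ and node $i$ is the $s$th node created with its home, then $s \leq \delta_i$.
\end{lemma}

For the analysis only, we give a heavy path \emph{level} $r \geq 1$ if the number of leaves below its top vertex is at least $2^{r-1}$ and less than $2^r$.  A top vertex other than the root has at most half as many leaves below it as its parent has, so following an $\hup$ pointer strictly increases the level.  If some leaf is below the top vertices of two different heavy paths, then $\hup$ pointers lead from one path to the other, so their levels differ.  Thus the paths of any one level have disjoint sets of leaves below them, and we have shown the following.

\begin{lemma} \label{lem:levels}
A climb ending on a heavy path of level $r$ makes at most $r$ probes, and there are at most $n / 2^{r-1}$ heavy paths of level $r$.
\end{lemma}

Now suppose a climb in round $i$ ends on a path $P$ of level $r$, and node $i$ is the $s$th node created with home $P$.  If $s \geq r$, then the climb makes at most $r \leq s \leq \delta_i$ probes, by Lemmas~\ref{lem:miss} and~\ref{lem:levels}.  By~(\ref{eq:delta}), all such climbs together make at most $2n + 1$ probes.  The other case, $s < r$, occurs at most $r - 1$ times for $P$, since each node with home $P$ has a different value of $s$.  By Lemma~\ref{lem:levels}, all such climbs together make at most
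\[\sum_{r \geq 1} \frac{n}{2^{r-1}} \cdot (r - 1) \cdot r = 8n\]
probes.  Including the $n$ guesses, we make at most $11n + 1$ probes.  We never examine a character except to copy it onto an edge of the heap, so we have proved Gagie et al.'s theorem.

\begin{theorem} \label{thm:tree2heap}
From the suffix tree of a string of length $n$ we can compute its position heap, including the maximal-reach pointers, deterministically in $\Oh{n}$ worst-case time and $\Oh{n}$ words of space.  These bounds do not depend on the alphabet.
\end{theorem}

If we are given only the string then, like Gagie et al., we first apply Farach's theorem~\cite{Far97}: the suffix tree of a string of length $n$ over $\{1, \ldots, n\}$ can be built deterministically in $\Oh{n}$ time.  Radix sorting reduces any alphabet of integers bounded by a polynomial in $n$ to this case in linear time.

\begin{corollary} \label{cor:string2heap}
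The position heap of a string of length $n$ over an integer alphabet $\{1, \ldots, n^{\Oh{1}}\}$ can be built deterministically in $\Oh{n}$ time.
\end{corollary}

\end{document}
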